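\documentclass{amsart}
\theoremstyle{plain} \newtheorem{Thm}{ }[section]
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{{\mathbf k}}
\title{Injectivity of the twisted Petri map via rational nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof, in any characteristic, of a theorem of Teixidor i Bigas: for a generic vector bundle $E$ on a generic curve $C$, the map
$$H^0(C,L\otimes E)\otimes H^0(C,K\otimes L^*\otimes E^*)\rightarrow H^0(C,K)$$
is injective for all line bundles $L$. Specializing to an irreducible rational nodal curve reduces the theorem to a lemma on triangular matrices. The Gieseker-Petri theorem is not assumed, and comes out as the case of rank one.

Mathematics Subject Classification: 14H60, 14H51.
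\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of any characteristic. Let $C$ be a smooth connected projective curve of genus $g$ over $\kk$, with canonical bundle $K$, and let $E$ be a vector bundle of rank $r$ and degree $d$ on $C$. The twisted Brill-Noether loci of $E$ are the determinantal schemes
$$B^k_{1,e}(E)=\{L\in \Pic^e(C)\mid h^0(L\otimes E)\ge k\}.$$
Put $\chi=d+re-r(g-1)$. We always take $k>\max(0,\chi)$, since otherwise the locus is all of $\Pic^e(C)$. The expected dimension is then
$$\rho=g-k(k-\chi).$$
The local structure of these loci at $L$ is governed by the Petri map
$$P_E(L):H^0(C,L\otimes E)\otimes H^0(C,K\otimes L^*\otimes E^*)\rightarrow H^0(C,K),$$
which is induced by the pairing of $L\otimes E$ with its dual.

For $E={\mathcal O}$ and $C$ generic, Gieseker \cite{Gi} showed that this map is always injective. Later proofs include those of Eisenbud and Harris \cite{EH}, Welters \cite{W}, Lazarsfeld \cite{L}, Jensen and Payne \cite{JP}, and Chan, Osserman and Pflueger \cite{COP}. For generic $E$ of higher rank, non-emptiness of the loci when $\rho\ge0$ is due to Ghione \cite{Gh}, and injectivity of the Petri map to Teixidor i Bigas \cite{T}. Our purpose is to give a simpler proof of her result.

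\begin{Thm}\label{main} {\bf Theorem.}
If $C$ is a generic curve of genus $g$ and $E$ is a generic vector bundle of rank $r$ and degree $d$ on $C$, then $P_E(L)$ is injective for every line bundle $L$ on $C$. Consequently, every component of $B^k_{1,e}(E)$ has dimension $\rho$, the locus is empty if $\rho<0$, and its singular locus is $B^{k+1}_{1,e}(E)$.
\end{Thm}

As far as we know, the proof in \cite{T} is the only one in the literature for $r>1$, and later work such as \cite{HHN} relies on it. It uses limit linear series of rank $r$ on a chain of rational and elliptic curves. An element of the kernel is followed along the chain through both its orders of vanishing and its directions in the fibers at the nodes, with a separate analysis on a component that carries a sum of stable bundles.

We use instead one explicit bundle on an irreducible rational nodal curve. There, an element of the kernel is a list of matrices, its residues at the nodes. The residue theorem says that a certain sum of square matrices, one for each node, is zero. The partial sums have square zero, and an induction shows that each of them has a non-zero entry above the diagonal, which is a contradiction. The argument is the same for all ranks, degrees and characteristics. It needs no limit linear series, no bundles on elliptic curves and no previously known case of the theorem.

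Several of the ingredients have earlier sources. The specialization to rational nodal curves goes back to Castelnuovo and Severi. It was justified by Kleiman \cite{K} by means of torsion-free sheaves and used by Griffiths and Harris \cite{GH}. Our nodes are placed at different scales in a valued field, and the induction over them is a matrix counterpart of the passage from one component to the next in \cite{EH}, \cite{W} and \cite{T}. The diagonal matrices and the substitution $x=z^r$ used below are close to the torus action with which Sottile \cite[\S 3.4]{So} proves transversality for rational curves in a Grassmannian. What we add is the choice of gluing in \ref{eigen} and the matrix argument in \ref{triangular} and \ref{induction}.

\section{Preliminaries on nodal curves}

For a coherent sheaf $F$ on a smooth or nodal curve $X$ with dualizing sheaf $\omega_X$, write
$$P(F):H^0(F)\otimes \Hom(F,\omega_X)\rightarrow H^0(\omega_X)$$
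for the evaluation map, so that $P_E(L)=P(L\otimes E)$. Following \cite{HHN}, we call a pair $(C,E)$ with $C$ smooth {\it Petri general} if $P_E(L)$ is injective for all $L$.

The pairs $(C,E)$ with given $g,r,d$ form an irreducible stack. Indeed, this stack is smooth over ${\mathcal M}_g$, which is irreducible \cite{DM}, and the fibers are irreducible \cite[Appendix]{Ho}. As usual, ``generic'' refers to a non-empty open subset. For $g\ge2$ one may equally restrict to the dense open set of stable bundles. The first two lemmas are standard reductions.

\begin{Thm}\label{open} {\bf Lemma.}
If a Petri general pair with invariants $g,r,d$ exists over some algebraically closed extension of $\kk$, then the generic pair with these invariants over $\kk$ is Petri general.
\end{Thm}

\begin{proof}
It is enough to show that the condition is open in a family of pairs over a base $Y$ of finite type. Working \'etale locally, we may assume that the family has a section, and hence Poincar\'e bundles. Write $F=L\otimes E$. Outside a finite range of degrees $e$ of $L$, one of $H^0(F)$ and $H^0(K\otimes F^*)$ vanishes for all members of the family and all $L$. So we may fix $e$.

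Let $\Delta$ be a large multiple of the section. On the relative $\Pic^e$, the spaces $H^0(F(\Delta))$, $H^0(K\otimes F^*(\Delta))$ and $H^0(K(2\Delta))$ are the fibers of vector bundles $G$, $G'$ and $G''$. Restriction to $\Delta$ gives maps of vector bundles $G\to H$ and $G'\to H'$, whose kernels on the fibers are $H^0(F)$ and $H^0(K\otimes F^*)$. Thus $\ker P(F)$ is the kernel on the fiber of a map of vector bundles
$$G\otimes G'\rightarrow (H\otimes G')\oplus(G\otimes H')\oplus G''.$$
It is therefore non-zero on a closed set. The image of this set in $Y$ is closed because $\Pic^e$ is proper over $Y$.
\end{proof}

A partial normalization $f:X\to C_0$ of an irreducible nodal curve is the normalization of some set of nodes, possibly empty. We recall two facts. Every torsion-free sheaf of rank one on $C_0$ is the direct image of a line bundle on a partial normalization \cite[\S 10]{OS}. Also, duality for the finite map $f$ says that the inclusion $f_*\omega_X\subset\omega_{C_0}$ identifies $\Hom(F,\omega_X)$ with $\Hom(f_*F,\omega_{C_0})$. Hence $P(F)$ and $P(f_*F)$ have the same kernel.

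\begin{Thm}\label{smoothing} {\bf Lemma.}
Let $E_0$ be a vector bundle on an irreducible nodal curve $C_0$ over an algebraically closed field $\Omega$. Assume that $P(L'\otimes f^*E_0)$ is injective for every partial normalization $f:X\to C_0$ and every line bundle $L'$ on $X$. Then a Petri general pair of the same genus, rank and degree exists over an algebraically closed extension of $\Omega$.
\end{Thm}

\begin{proof}
Choose a flat projective curve ${\mathcal C}$ over ${\mathcal O}=\Omega[[u]]$ with special fiber $C_0$ and smooth generic fiber. As $H^2(C_0,E_0\otimes E_0^*)=0$, the bundle $E_0$ lifts to all orders, and so to a bundle ${\mathcal E}$ on ${\mathcal C}$ by Grothendieck's existence theorem. We show that the geometric generic fiber of $({\mathcal C},{\mathcal E})$ is Petri general.

Let $L$ be a line bundle on that fiber. After a finite extension of the discrete valuation ring ${\mathcal O}$, whose uniformizer we still call $u$, it is defined on the generic fiber. Embed it there in a sufficiently ample line bundle ${\mathcal H}$ on ${\mathcal C}$. Let ${\mathcal L}\subset{\mathcal H}$ consist of the local sections that lie in $L$ on the generic fiber. Then ${\mathcal H}/{\mathcal L}$ has no $u$-torsion, so ${\mathcal L}_{|C_0}$ is a non-zero subsheaf of ${\mathcal H}_{|C_0}$. It is therefore torsion-free of rank one. Put ${\mathcal F}={\mathcal L}\otimes{\mathcal E}$ and $F_0={\mathcal F}_{|C_0}$. By the hypothesis, the two facts above and the projection formula, $P(F_0)$ is injective.

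The ${\mathcal O}$-modules $V=H^0({\mathcal F})$ and $V'=\Hom({\mathcal F},\omega_{{\mathcal C}/{\mathcal O}})$ are free of finite rank, and
$$V/uV\subset H^0(F_0),\qquad V'/uV'\subset\Hom(F_0,\omega_{C_0}).$$
So the map of free modules $V\otimes V'\to H^0(\omega_{{\mathcal C}/{\mathcal O}})$ is injective modulo $u$, and hence injective. Extending scalars gives the Petri map of $L$.
\end{proof}

We now construct $C_0$ and $E_0$. By \ref{open} we may enlarge $\kk$. We can then choose $q\in\kk$ and an $r\times r$ matrix $A$ over $\kk$ such that $q$ and the entries of $A$ are algebraically independent over the prime field.

Denote the standard basis of $\kk^r$ by $\epsilon_c$, where the integer $c$ is read modulo $r$. For $a\in{\mathbb Z}$ let $I_a=\{a,\ldots,a+r-1\}$. The $\epsilon_c$ with $c\in I_a$ form a basis, so we can define an $r\times r$ matrix $M_a$ by
$$M_a\epsilon_c=q^cA\epsilon_c\qquad(c\in I_a).$$

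\begin{Thm}\label{eigen} {\bf Lemma.}
Each $M_a$ has $r$ distinct eigenvalues. For $a\ne b$, the matrices $M_a$ and $M_b$ have no eigenvalue in common.
\end{Thm}

\begin{proof}
Each assertion is the non-vanishing of a discriminant or a resultant, which is a polynomial over the prime field in $q^{\pm1}$ and the entries of $A$. It is therefore enough to check each of them for one value of $A$. For the first, $M_a$ is the product of $A$ with an invertible diagonal matrix independent of $A$, so it can be made equal to any matrix. For the second, take $A\epsilon_c=\epsilon_{c+1}$. Then $M_a^r$ is the scalar $q^{ra+r(r-1)/2}$, and these scalars are distinct.
\end{proof}

Let $\Omega$ be an algebraic closure of $\kk(t)$, and let $\nu$ be an extension to $\Omega$ of the $t$-adic valuation. Its residue field is $\kk$. Let $C_0$ be the curve obtained from ${\mathbb P}^1_\Omega$, with coordinate $x$, by identifying the points
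$$P_i=(t^i)^r\quad\text{and}\quad Q_i=(qt^i)^r,\qquad i=1,\ldots,g.$$

Let $\pi:{\mathbb P}^1\to{\mathbb P}^1$ be the finite flat map $x=z^r$. For $N\in{\mathbb Z}$ consider the vector bundle
$$G_N=\pi_*{\mathcal O}_{{\mathbb P}^1}((N-1)\infty).$$
It has rank $r$ and Euler characteristic $N$, so its degree is $N-r$. Its global sections are the polynomials in $z$ of degree less than $N$, and $H^1(G_N)=0$ for $N\ge0$. For $\zeta\ne0$, its fiber at $x=\zeta^r$ is $\Omega[z]/(z^r-\zeta^r)$, which we identify with $\Omega^r$ by
\begin{equation}\label{fiber}
z^c\mapsto\zeta^c\epsilon_c.
\end{equation}
We use $\zeta=t^i$ at $P_i$ and $\zeta=qt^i$ at $Q_i$.

Define $E_0$ to be the sheaf on $C_0$ of local sections $s$ of $G_{d+r}$ such that
$$s(P_i)=A\,s(Q_i),\qquad i=1,\ldots,g.$$
It is a vector bundle of rank $r$ and degree $d$.

\section{Residues at the nodes of elements in the kernel}

We check the hypothesis of \ref{smoothing} for $(C_0,E_0)$. Let $f:X\to C_0$ be a partial normalization, and let $J\subset\{1,\ldots,g\}$ index the nodes that remain on $X$. A line bundle $L'$ of degree $e$ on $X$ is obtained from ${\mathcal O}_{{\mathbb P}^1}(e\infty)$ by gluing with scalars $\lambda_i\in\Omega^*$. So $F=L'\otimes f^*E_0$ is obtained from $G_N$, where $N=d+r+re$, by the conditions
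$$s(P_i)=\lambda_iA\,s(Q_i),\qquad i\in J.$$
If $N\le0$, then $H^0(F)=0$ and there is nothing to prove. Assume that $N>0$, and identify $H^0(G_N)$ with $\Omega^N$ using the basis $1,z,\ldots,z^{N-1}$.

Let $U$ and $W$ be the $r\times N$ matrices over $\kk$ with columns $\epsilon_c$ and $q^cA\epsilon_c$ respectively, for $0\le c<N$. Put
$$D_i=\diag(1,t^i,t^{2i},\ldots,t^{(N-1)i}),\qquad \Phi_i=(U-\lambda_iW)D_i.$$
By (\ref{fiber}), every $s\in\Omega^N$ satisfies $s(P_i)=UD_is$ and $A\,s(Q_i)=WD_is$. Therefore $H^0(F)$ is the common kernel of the $\Phi_i$, $i\in J$.

\begin{Thm}\label{residues} {\bf Lemma.}
If $P(F)$ is not injective, there are $N\times r$ matrices $R_i$ over $\Omega$, for $i\in J$, which are not all zero and satisfy
\begin{equation}\label{system}
\Phi_iR_j=0,\qquad \tr(UD_iR_i)=0\qquad(i,j\in J),\qquad\quad \sum_{i\in J}R_i\Phi_i=0.
\end{equation}
\end{Thm}

\begin{proof}
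An element $\sigma\in\Hom(F,\omega_X)$ pulls back to a map
$$G_N\rightarrow\omega_{{\mathbb P}^1}\Big(\sum_{i\in J}(P_i+Q_i)\Big).$$
Its residue at $P_i$ is a linear form on the fiber $\Omega^r$, that is, a row vector $\ell_i(\sigma)$. Sections of $\omega_X$ have opposite residues at $P_i$ and $Q_i$, so the residue of $\sigma$ at $Q_i$ is $-\lambda_i\ell_i(\sigma)A$. The residue theorem, applied to $\sigma(s)$ for all $s\in H^0(G_N)$, gives
\begin{equation}\label{restheorem}
\sum_{i\in J}\ell_i(\sigma)\Phi_i=0.
\end{equation}
If all the $\ell_i(\sigma)$ vanish, then $\sigma$ lies in $\Hom(G_N,\omega_{{\mathbb P}^1})=H^1(G_N)^*=0$. So the map $\sigma\mapsto(\ell_i(\sigma))_{i\in J}$ is injective.

Given a non-zero element $\sum_m s_m\otimes\sigma_m$ of the kernel of $P(F)$, put
$$R_i=\sum_m s_m\,\ell_i(\sigma_m).$$
These matrices are not all zero, because a tensor product of injective linear maps is injective. The first equation in (\ref{system}) follows from $\Phi_is_m=0$, and the third from (\ref{restheorem}). Finally, $\tr(UD_iR_i)=\sum_m\ell_i(\sigma_m)s_m(P_i)$ is the residue at $P_i$ of the differential $\sum_m\sigma_m(s_m)$, which is zero.
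\end{proof}

It remains to show that (\ref{system}) has no non-zero solution. The next lemma, over the residue field $\kk$, deals with a single node.

\begin{Thm}\label{triangular} {\bf Lemma.}
Let $\Phi=\alpha U-\beta W$, with $\alpha,\beta\in\kk$ not both zero. Let $R$ be an $N\times r$ matrix and let $S,T$ be $N\times N$ matrices over $\kk$, with $S$ strictly upper triangular and $T$ strictly lower triangular. If
\begin{equation}\label{local}
R\Phi=T-S,\qquad \Phi R=0,\qquad \Phi S=\Phi T=0,\qquad \tr(UR)=0,
\end{equation}
then $R$, $S$ and $T$ are zero.
\end{Thm}

\begin{proof}
For $c\in{\mathbb Z}$ put $v_c=\alpha\epsilon_c-\beta q^cA\epsilon_c$, so that the columns of $\Phi$ are $v_0,\ldots,v_{N-1}$. We have
\begin{equation}\label{window}
v_c=(\alpha-\beta M_a)\epsilon_c\qquad(c\in I_a).
\end{equation}
Call $I_a$ {\it singular} if the $v_c$ with $c\in I_a$ are not a basis of $\kk^r$. This means that $\beta\ne0$ and $\alpha/\beta$ is an eigenvalue of $M_a$. By \ref{eigen}, at most one $I_a$ is singular. Any $r-1$ consecutive integers lie in two of the $I_a$, so the corresponding $v_c$ are independent. Hence:

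\smallskip
$(*)$ {\it A vector in $\ker\Phi$ supported on at most $r-1$ consecutive indices is zero.}
\smallskip

The matrices $-S$ and $T$ are the upper and lower triangular parts of $R\Phi$, so it suffices to show that $R=0$. Suppose not, and let $a$ and $b$ be the indices of the first and last non-zero rows of $R$. The rows of $S$ and $T$ with index outside $[a,b]$ then vanish. Applying $(*)$ to the columns of $R$ gives $b\ge a+r-1$. So $I_a$ and $I_{b-r+1}$ are both contained in $[a,b]$.

Let $c\in I_a$. Column $c$ of $S$ is supported on $[a,c-1]$, so it is zero by $(*)$. Also $T_{ac}=0$, because $c\ge a$. Thus $(R\Phi)_{ac}=0$. The non-zero row $a$ of $R$ therefore annihilates $v_c$ for every $c\in I_a$, and $I_a$ is singular.

Symmetrically, let $c\in I_{b-r+1}$. Column $c$ of $T$ is supported on $[c+1,b]$, so it is zero, and $S_{bc}=0$. Thus row $b$ of $R$ annihilates these $v_c$, and $I_{b-r+1}$ is singular.

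It follows that $I_a=I_{b-r+1}=[a,b]$. For $c$ in this interval, column $c$ vanishes in both $S$ and $T$, so $Rv_c=0$. By (\ref{window}), $R(\alpha-\beta M_a)=0$. Put $Z=UR$. As the non-zero rows of $R$ have indices in $I_a$, we have $Z\ne0$ and $\Phi R=(\alpha-\beta M_a)Z$. Hence
$$(\alpha-\beta M_a)Z=0=Z(\alpha-\beta M_a).$$
By \ref{eigen}, there is a basis in which $\alpha-\beta M_a$ is diagonal, with exactly one zero on the diagonal. In this basis $Z$ has a single non-zero entry, and that entry is on the diagonal. This contradicts $\tr Z=0$.
\end{proof}

\begin{Thm}\label{induction} {\bf Proposition.}
If the matrices $R_i$, $i\in J$, satisfy {\rm(\ref{system})}, they are all zero.
\end{Thm}

\begin{proof}
Suppose not. The equations remain true if we remove from $J$ the indices with $R_i=0$. So we may assume that $J$ is non-empty and every $R_i$ is non-zero. For $i\in J$ put
$$T_i=D_i\Big(\sum_{j\in J,\ j\le i}R_j\Phi_j\Big)D_i^{-1},$$
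and define $S_i$ in the same way, with the sum taken over $j<i$. We prove the following by induction on $i\in J$:

\smallskip
$(**)$ {\it $T_i\ne0$, and the least valuation of its entries is attained at some position strictly above the diagonal.}
\smallskip

\noindent For the largest $i\in J$, this contradicts the last equation in (\ref{system}).

Fix $i\in J$. Write $(1,\lambda_i)=\gamma\cdot(\alpha,\beta)$ with $\min(\nu(\alpha),\nu(\beta))=0$, and put $\Phi=\alpha U-\beta W$, so that $\Phi_i=\gamma\Phi D_i$. Set
$$(R,S,T)=\delta\cdot(\gamma D_iR_i,\ S_i,\ T_i),$$
where $\delta\in\Omega^*$ is chosen so that the least valuation among all entries of the three matrices is $0$. By construction $T-S=R\Phi$. The first two equations in (\ref{system}) give the other relations in (\ref{local}), and also $T^2=0$. Denote reduction to the residue field by a bar. Then $\bar\Phi,\bar R,\bar S,\bar T$ satisfy (\ref{local}), and $\bar R,\bar S,\bar T$ are not all zero.

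We claim that $\bar S$ is strictly upper triangular. If $i$ is the first element of $J$, then $S=0$. Otherwise, let $h$ be the preceding element, and let $m$ be the least valuation of an entry of $T_h$. We have
$$(S_i)_{ab}=t^{(i-h)(a-b)}(T_h)_{ab}.$$
The entries of $S_i$ with $a\ge b$ therefore have valuation at least $m$. By $(**)$ for $h$, some entry with $a<b$ has valuation less than $m$. All entries of $S=\delta S_i$ have non-negative valuation, so those with $a\ge b$ have positive valuation. This proves the claim.

If $\bar T$ were lower triangular, its diagonal would vanish because $\bar T^2=0$. Then \ref{triangular} would force $\bar R$, $\bar S$ and $\bar T$ to be zero, which they are not. So $\bar T$ has a non-zero entry above the diagonal, and this is $(**)$ for $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{residues} and \ref{induction}, the pair $(C_0,E_0)$ satisfies the hypothesis of \ref{smoothing}. So a Petri general pair exists, and by \ref{open} the generic pair is Petri general.

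The statements about the loci follow in the usual way (see \cite[Chapters II and IV]{ACGH}). Let $L\in B^k_{1,e}(E)$ and $m=h^0(L\otimes E)$. Near $L$, the cohomology of the twists of $E$ is computed by an $(m-\chi)\times m$ matrix of functions vanishing at $L$. Regard this matrix as a map to the space of matrices. Its differential at $L$ is the cup product
$$H^1({\mathcal O}_C)\rightarrow\Hom\big(H^0(L\otimes E),H^1(L\otimes E)\big),$$
which is dual to $P_E(L)$ and hence surjective. So near $L$ the scheme $B^k_{1,e}(E)$ is the inverse image, under a smooth map, of the variety of matrices of rank at most $m-k$. That variety has codimension $k(k-\chi)$, and it is singular exactly where the rank is less than $m-k$. Therefore $B^k_{1,e}(E)$ has pure dimension $\rho$ near each of its points, which forces it to be empty if $\rho<0$, and its singular locus is $B^{k+1}_{1,e}(E)$.
\end{proof}

\begin{thebibliography}{ACGH}

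\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\it Geometry of algebraic curves, Volume I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[COP]{COP} M. Chan, B. Osserman, N. Pflueger, {\it The Gieseker-Petri theorem and imposed ramification}, Bull. London Math. Soc. {\bf 51} (2019); arXiv:1804.00178.

\bibitem[DM]{DM} P. Deligne, D. Mumford, {\it The irreducibility of the space of curves of given genus}, Publ. Math. IHES {\bf 36} (1969), 75--109.

\bibitem[EH]{EH} D. Eisenbud, J. Harris, {\it A simpler proof of the Gieseker-Petri theorem on special divisors}, Invent. Math. {\bf 74} (1983), 269--280.

\bibitem[Gh]{Gh} F. Ghione, {\it Un probl\`eme du type Brill-Noether pour les fibr\'es vectoriels}, in Algebraic geometry -- open problems (Ravello, 1982), Lecture Notes in Math. 997, Springer, 1983, 197--209.

\bibitem[Gi]{Gi} D. Gieseker, {\it Stable curves and special divisors: Petri's conjecture}, Invent. Math. {\bf 66} (1982), 251--275.

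\bibitem[GH]{GH} P. Griffiths, J. Harris, {\it On the variety of special linear systems on a general algebraic curve}, Duke Math. J. {\bf 47} (1980), 233--272.

\bibitem[HHN]{HHN} G. H. Hitching, M. Hoff, P. E. Newstead, {\it Nonemptiness and smoothness of twisted Brill-Noether loci}, Ann. Mat. Pura Appl. {\bf 200} (2021); arXiv:1804.01260.

\bibitem[Ho]{Ho} N. Hoffmann, {\it Moduli stacks of vector bundles on curves and the King-Schofield rationality proof}, in Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010, 133--148.

\bibitem[JP]{JP} D. Jensen, S. Payne, {\it Tropical independence I: Shapes of divisors and a proof of the Gieseker-Petri theorem}, Algebra Number Theory {\bf 8} (2014); arXiv:1401.2584.

\bibitem[K]{K} S. Kleiman, {\it $r$-special subschemes and an argument of Severi's}, Adv. Math. {\bf 22} (1976), 1--31.

\bibitem[L]{L} R. Lazarsfeld, {\it Brill-Noether-Petri without degenerations}, J. Differential Geom. {\bf 23} (1986), 299--307.

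\bibitem[OS]{OS} T. Oda, C. S. Seshadri, {\it Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. {\bf 253} (1979), 1--90.

\bibitem[So]{So} F. Sottile, {\it Elementary transversality in the Schubert calculus in any characteristic}, Michigan Math. J. {\bf 51} (2003); arXiv:math/0010319.

\bibitem[T]{T} M. Teixidor i Bigas, {\it Injectivity of the Petri map for twisted Brill-Noether loci}, Manuscripta Math. {\bf 145} (2014); arXiv:0907.0365.

\bibitem[W]{W} G. Welters, {\it A theorem of Gieseker-Petri type for Prym varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 18} (1985), 671--683.

\end{thebibliography}

\end{document}
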